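\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\St{St}
\DeclareMathOperator\El{E}
\DeclareMathOperator\K{K}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Coh{H}

\title{Steinberg groups of rank two over Dedekind rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Steinberg groups of rank \(2\) over the ring of functions regular outside a single place of a global function field are not boundedly generated by root elements, unless this ring is \(\mathbb F_q[t]\). This completes the solution of the bounded generation problem for simply laced Steinberg groups of rank \(\geq 2\) over Dedekind rings of arithmetic type in positive characteristic. Also, \(\K_2(\mathsf A_2, R)\) is infinite and non-central for the same rings and for all but finitely many rings of imaginary quadratic integers.
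\end{abstract}

\section{Introduction}

Let \(R\) be a commutative ring with \(1\) and \(G\) be the simply connected Chevalley group scheme with a reduced irreducible root system \(\Phi\) of rank \(\geq 2\). The Steinberg group \(\St(\Phi, R)\) is generated by root elements \(x_\gamma(r)\) for \(\gamma \in \Phi\), \(r \in R\), subject to additivity in \(r\) and the Chevalley commutator formula. It maps onto the elementary subgroup \(\El(\Phi, R) \leq G(R)\) with the kernel \(\K_2(\Phi, R)\). This kernel is central if the rank is at least \(3\) \cite{vdk-another, lsv}. In rank \(2\) Matthias Wendt \cite{wendt} found counterexamples to centrality among polynomial rings over domains that are not fields. Such rings have dimension at least \(2\).

Now let \(R\) be a Dedekind ring of arithmetic type, i.e. the ring of \(S\)-integers of a global field. Then \(G(R)\) is boundedly elementarily generated: there is \(L\) such that each of its elements is a product of \(L\) root elements \cite{carter-keller, tavgen, nica, trost, kpv}. In 2022 Alexei Myasnikov asked whether this result extends to Steinberg groups, see the introduction of \cite{klpv}. Boris Kunyavski\u\i, Andrei Lavrenov, Eugene Plotkin, and Nikolai Vavilov \cite{klpv} gave a positive answer for all simply laced \(\Phi\), with the extra assumption that \(R^*\) is infinite if \(\Phi = \mathsf A_2\). They also treated \(\mathbb F_q[t]\) and \(\mathbb F_q[t, t^{-1}]\) for every \(\Phi\). The extra assumption comes from stability theory. The map \(\K_2(\mathsf A_\ell, R) \to \K_2(R)\) is injective for \(\ell \geq 3\) over any Dedekind ring \cite{suslin-tulenbaev}, whereas for \(\ell = 2\) Wilberd van der Kallen \cite{vdk-stability} proved injectivity over rings of arithmetic type with infinitely many units.

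We show that the assumption on units cannot be removed from either of these two results. In theorem \ref{general} we consider all root systems of rank \(2\) and domains with a degree function for which division with remainder fails. Their Steinberg groups have unbounded quasimorphisms vanishing on root elements, and \(\K_2\) is not central. Theorem \ref{one-place} applies this to every ring of arithmetic type in positive characteristic with finitely many units, other than \(\mathbb F_q[t]\). Here the Steinberg group even has an acylindrically hyperbolic quotient and \(\K_2\) contains a non-abelian free group. An example is the principal ideal domain \(\mathbb F_2[x, y] / (y^2 + y + x^3 + x + 1)\). Theorem \ref{criterion} is the resulting criterion for \(\mathsf A_2\), so together with \cite{klpv} it decides bounded elementary generation for all simply laced \(\Phi\) in positive characteristic. Finally, theorem \ref{quadratic} says that \(\K_2(\mathsf A_2, \mathcal O)\) is infinite and non-central if \(\mathcal O\) is the ring of integers of an imaginary quadratic field of class number greater than \(162\). We do not decide whether \(\St(\mathsf A_2, \mathcal O)\) is boundedly elementarily generated for these number rings.

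Following Christophe Soul\'e \cite{soule} and Wendt \cite{wendt}, we consider the union of the \(\El(\Phi, R)\)-translates of a sector in the Bruhat --- Tits building. Its universal cover is a \(\mathrm{CAT}(0)\) space, as for the buildings with missing chambers of Sylvain Barr\'e and Mika\"el Pichot \cite{barre-pichot}. The main step uses a standard tool of the localization method \cite{suslin, taddei}: a conjugate of \(x_\alpha(r)\) by \(x_\beta(b / s)\) is elementary over \(R\) if \(r\) is divisible by a large power of \(s\). We prove that suitable conjugates of this form turn geodesics by an angle greater than \(\pi\), and then count such turns in the manner of \cite{brooks}. For general constructions of quasimorphisms from rank one isometries see \cite{bestvina-fujiwara}. Over number rings the building is replaced by Eisenstein cocycles of the kind constructed in \cite{bcg}.

\section{Corners of geodesics}

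In this section \(X\) is a piecewise Euclidean simplicial \(\mathrm{CAT}(0)\) complex of dimension \(2\) with finitely many shapes of cells. We use the basic theory of such complexes from \cite[I.7, II.1--II.6]{bridson-haefliger}. The link of a vertex \(p\) is a metric graph, and we denote its path metric by \(d_p\). The Alexandrov angle between two directions at \(p\) is the minimum of \(\pi\) and their \(d_p\)-distance. A concatenation of geodesics is a geodesic if and only if the angles at all junctions are equal to \(\pi\).

We say that a vertex \(p\) in the interior of a geodesic is its \textit{corner} if the two directions of the geodesic at \(p\) are at \(d_p\)-distance at least \(7 \pi / 6\). Let \(w(x, y)\) be the finite sequence of corners of \([x, y]\), listed from \(x\) to \(y\), and \(\nu(x, y)\) be its length. The reverse of a sequence \(a\) is denoted by \(\overline a\). A geodesic line with a corner does not bound a flat strip of positive width, since such a strip gives a path of length \(\pi\) in the link.

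\begin{lemma} \label{tripod}
For any \(x, y, z \in X\) there are decompositions
\[
    w(x, y) = a\, e_1\, \overline b, \quad
    w(y, z) = b\, e_2\, \overline c, \quad
    w(z, x) = c\, e_3\, \overline a,
\]
where each \(e_i\) has length at most \(8\). In particular, \(\nu(x, y) \leq \nu(x, z) + \nu(z, y) + 8\).
\end{lemma}
\begin{proof}
By uniqueness of geodesics \([x, y] \cap [x, z] = [x, x']\) for some \(x'\). Define \(y'\) and \(z'\) in the same way and let \(a = w(x, x')\), \(b = w(y, y')\), \(c = w(z, z')\). The point \(y'\) cannot strictly precede \(x'\) on \([x, y]\). Indeed, otherwise both points lie on \([x, z]\) and on \([y, z]\), so each of them is farther from \(z\) than the other. By symmetry it remains to check that \([x, y]\) has at most \(6\) corners strictly between \(x'\) and \(y'\).

Let \(p_1, \ldots, p_k\) be these corners in their order, \(k \geq 1\), and put \(p_0 = x\), \(p_{k + 1} = y\). For \(1 \leq i \leq k\) the point \(p_i\) lies neither on \([x, z]\) nor on \([z, y]\). Hence the angles \(\angle_{p_i}(x, z)\) and \(\angle_{p_i}(z, y)\) are less than \(\pi\) and coincide with the corresponding distances in the link. Their sum is at least \(7 \pi / 6\) by the triangle inequality for \(d_{p_i}\). On the other hand, each of the \(k + 1\) triangles \(z p_i p_{i + 1}\) has the angle sum at most \(\pi\). Thus \(7 k \pi / 6 \leq (k + 1) \pi\), i.e. \(k \leq 6\).
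\end{proof}

Recall that a real function \(f\) on a group is a \textit{quasimorphism} if \(f(gh) - f(g) - f(h)\) is bounded. In this case \(\lim_{k \to \infty} f(g^k) / k\) is also a quasimorphism, and it is \textit{homogeneous}, i.e. additive on every cyclic subgroup.

Suppose that a group \(H\) acts on \(X\) by simplicial isometries and \(\rho \colon X \to \mathbb R\) is an invariant function. We call \(\rho(p)\) the \textit{label} of \(p\). For \(\lambda \neq \mu\) let \(f_{\lambda \mu}(x, y)\) be the number of pairs of consecutive terms of \(w(x, y)\) with the labels \((\lambda, \mu)\) minus the number of such pairs with the labels \((\mu, \lambda)\).

\begin{lemma} \label{counting}
The formula \(\varphi_{\lambda \mu}(g) = \lim_{k \to \infty} f_{\lambda \mu}(x, g^k x) / k\) defines a homogeneous quasimorphism on \(H\) independent of \(x \in X\). It vanishes on all elements with a fixed point.
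\end{lemma}
\begin{proof}
The function \(f = f_{\lambda \mu}\) is invariant and antisymmetric. In the decompositions from lemma \ref{tripod} the contributions of \(a\), \(b\), \(c\) cancel, so
\[
    |f(x, y) + f(y, z) + f(z, x)| \leq 27.
\]
It follows that \(g \mapsto f(x, gx)\) is a quasimorphism and \(|f(x, gx) - f(y, gy)| \leq 54\). For the last claim take a fixed point as \(x\).
\end{proof}

\section{Degree functions and buildings}

Let \(R\) be a domain with the fraction field \(F\). A \textit{degree function} on \(R\) is the function \(\deg = -v\) for a discrete valuation \(v\) of \(F\) with the value group \(\mathbb Z\) such that \(\deg r \geq 0\) for all non-zero \(r \in R\). As usual, \(\deg 0 = -\infty\). The elements of degree \(\leq 0\) form a subring \(R_0 \subseteq R\) containing \(R^*\). We say that \(c \in F\) is a \textit{gap} if
\begin{itemize}
    \item \(\deg(c - r) \geq \deg c \geq 0\) for all \(r \in R\);
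    \item either \(\deg c > 0\) or \(R_0\) is a field.
\end{itemize}
For example, if \(R = D[t]\) with the usual degree and \(s\) is a non-zero non-invertible element of the domain \(D\), then \(t / s\) is a gap.

\begin{lemma} \label{gaps}
If \(R_0\) is a field and there are no gaps, then \(R = R_0[t]\) is a polynomial ring.
\end{lemma}
\begin{proof}
Every coset \(c + R\) in \(F\) contains an element of negative degree, since otherwise its element of the least degree is a gap. Choose \(t \in R\) of the least positive degree, it is transcendental over \(R_0\). For any \(f \in R \setminus R_0\) there is \(r \in R\) with \(\deg(f - rt) < \deg t\). Then \(f - rt \in R_0\) and \(\deg r < \deg f\), so \(f \in R_0[t]\) by induction.
\end{proof}

In the rest of this section \(R\) has a degree function and \(\Phi\) is one of \(\mathsf A_2\), \(\mathsf B_2\), \(\mathsf G_2\). Let \(T \leq G\) be the standard maximal torus and \(N\) be its normalizer. We need the following properties of the Bruhat --- Tits building \(\mathcal B\) of \(G(F)\), see \cite[\S 7]{bruhat-tits}.
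\begin{itemize}
    \item \(\mathcal B\) is a \(\mathrm{CAT}(0)\) simplicial complex of dimension \(2\), so its links have no cycles of length less than \(2 \pi\). The group \(G(F)\) acts on it by simplicial isometries.

    \item The standard apartment \(A \subseteq \mathcal B\) is a Euclidean vector plane and the weights of \(T\) are linear forms on \(A\). It is triangulated by the lines where some root takes an integer value.

    \item A root element \(x_\gamma(c)\) fixes \(a \in A\) if and only if \(\deg c \leq \gamma(a)\).

    \item The group \(N(F) = T(F)\, N(\mathbb Z)\) preserves \(A\). Here \(N(\mathbb Z)\) acts through the Weyl group and \(\lambda(ta) = \lambda(a) + \deg \lambda(t)\) for \(t \in T(F)\), \(a \in A\), and every weight \(\lambda\).

    \item If \(ga = a'\) for \(g \in G(F)\) and \(a, a' \in A\), then \(g = nh\), where \(n \in N(F)\) and \(h\) is a product of root elements fixing \(a\).
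\end{itemize}

Choose a base \((\alpha, \beta)\) of \(\Phi\) and let \(Q = \{a \in A \mid \alpha(a) \geq 0,\, \beta(a) \geq 0\}\). The angle of this sector is at most \(\pi / 3\). The second assertion of the next lemma goes back to \cite{soule}.

\begin{lemma} \label{entries}
Let \(v_i\) be a basis of a Weyl module of \(G\) over \(\mathbb Z\) consisting of vectors of weights \(\lambda_i\), and write \(g v_j = \sum_i g_{ij} v_i\) for \(g \in G(F)\). If \(ga = a'\) for \(a, a' \in A\), then
\[
    \deg g_{ij} \leq \lambda_i(a') - \lambda_j(a).
\]
If in addition \(g \in G(R)\) and \(a, a' \in Q\), then \(a = a'\).
\end{lemma}
\begin{proof}
The inequalities are preserved under composition, so we only have to check them for \(T(F)\), \(N(\mathbb Z)\), and root elements fixing \(a\). The first two cases follow from the description of the action, because integers have degree \(\leq 0\). A non-zero entry of \(x_\gamma(c)\) is an integer multiple of \(c^k\), where \(\lambda_i - \lambda_j = k \gamma\) and \(k \geq 0\). Its degree is at most \(k \gamma(a)\).

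Now let \(g \in G(R)\), \(a, a' \in Q\), and the highest weight \(\lambda_1\) be a fundamental weight \(\varpi\). Some \(g_{i1} \in R\) is non-zero, so
\[
    0 \leq \lambda_i(a') - \varpi(a) \leq \varpi(a') - \varpi(a).
\]
The same argument applies to \(g^{-1}\). Hence both fundamental weights take equal values at \(a\) and \(a'\).
\end{proof}

Consider the subcomplex
\[
    \Omega = \El(\Phi, R)\, A = \El(\Phi, R)\, Q \subseteq \mathcal B,
\]
where the second equality holds since the Weyl group has elementary representatives. It is connected because every root element fixes a point of \(A\). Let \(X\) be the universal cover of \(\Omega\). We fix a lift of \(A\) to \(X\) and denote it by the same letter. None of these objects depends on the base of \(\Phi\).

\begin{lemma} \label{action}
The complex \(X\) is \(\mathrm{CAT}(0)\), and straight segments in \(A\) are geodesics without corners. The group \(\St(\Phi, R)\) acts on \(X\) in such a way that \(X \to \Omega\) is equivariant and \(x_\gamma(r)\) fixes all \(a \in A\) with \(\deg r \leq \gamma(a)\). There is an invariant function \(\rho \colon X \to \mathbb R\) with \(\rho(a) = |a|\) for \(a \in A\).
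\end{lemma}
\begin{proof}
The links of \(X\) are subgraphs of the links of \(\mathcal B\), so \(X\) is \(\mathrm{CAT}(0)\) by the link condition \cite[II.5.4--II.5.6]{bridson-haefliger}. Opposite directions in \(A\) are at distance \(\pi\) in the links of both \(A\) and \(\mathcal B\), hence also in the links of \(X\).

The automorphism \(x_\gamma(r)\) of \(\Omega\) has a unique lift to \(X\) fixing the connected set \(\{a \in A \mid \deg r \leq \gamma(a)\}\). All roots in a single Steinberg relation lie in an open half-plane, so all lifts in this relation have a common fixed point in \(A\). The relator acts as a deck transformation with a fixed point, i.e. trivially.

By lemma \ref{entries} the image of \(x \in X\) in \(\Omega\) is \(\El(\Phi, R)\)-equivalent to a unique point \(a \in Q\). Put \(\rho(x) = |a|\).
\end{proof}

Note that \(\K_2(\Phi, R)\) acts on \(X\) by deck transformations.

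Suppose that \(c\) is a gap of degree \(n\) and \(m > n\) is an integer. Let \(p \in Q\) be the vertex with \(\alpha(p) = m\), \(\beta(p) = n\). The directions from \(p\) into the sector \(p - Q\) form an edge \(C\) of the link of \(p\). The element \(x_\beta(c) \in G(F)\) fixes \(p\), so it acts on the link of \(p\) in \(\mathcal B\).

\begin{lemma} \label{missing}
The edge \(x_\beta(c)\, C\) does not belong to the link of \(p\) in \(\Omega\).
\end{lemma}
\begin{proof}
Let \(\Delta \subseteq A\) be the triangle corresponding to \(C\) and \(a\) be its interior point, so \(\beta(a) < n\). Assume that \(x_\beta(c)\, \Delta \subseteq g Q\) for some \(g \in \El(\Phi, R)\). Then \(g^{-1} p \in Q\), hence \(gp = p\) by lemma \ref{entries}. Also, \(h = x_\beta(-c)\, g\) maps some point \(a' \in Q\) to \(a\).

Take the Weyl module whose highest weight \(\varpi\) is the fundamental weight corresponding to \(\beta\). Let \(v_1\), \(v_2\) be its basis vectors of weights \(\varpi\), \(\varpi - \beta\), chosen so that \(x_\beta(c)\, v_2 = v_2 + c v_1\). All other basis vectors have weights \(\varpi - k \alpha - l \beta\) with \(k \geq 1\), \(l \geq 0\). For \(j \leq 2 < i\) lemma \ref{entries} gives \(\deg g_{ij} \leq n - m < 0\), i.e. \(g_{ij} = 0\). The same holds for \(g^{-1}\). Thus \(g\) and \(h\) preserve \(F v_1 \oplus F v_2\) and act there by the matrices
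\[
    \begin{pmatrix} g_{11} & g_{12} \\ g_{21} & g_{22} \end{pmatrix} \in \GL(2, R)
    \quad \text{and} \quad
    \begin{pmatrix} g_{11} - c g_{21} & g_{12} - c g_{22} \\ g_{21} & g_{22} \end{pmatrix}.
\]
The determinant of the second matrix has degree \(0\). Estimating the determinant of its inverse by lemma \ref{entries} applied to \(h^{-1}\), we get \((2 \varpi - \beta)(a) \leq (2 \varpi - \beta)(a')\). The same lemma applied to \(h\) now yields
\[
    \deg(g_{11} - c g_{21}) + \deg(g_{12} - c g_{22})
    \leq 2 \varpi(a) - (2 \varpi - \beta)(a')
    \leq \beta(a) < n.
\]

We claim that the first summand is at least \(0\) and the second one is at least \(n\), which is a contradiction. Since \(gp = p\), we have \(g_{11}, g_{22} \in R_0\), \(\deg g_{12} \leq n\), and \(\deg g_{21} \leq -n\). If \(n > 0\), then \(g_{21} = 0\) and \(g_{11}, g_{22} \in R^*\), so the claim follows from the definition of a gap. If \(n = 0\), then all four entries lie in the field \(R_0\). For each \(j\) either \(g_{2j} = 0\) and \(g_{1j} \in R^*\), or \(g_{2j} \in R^*\) and \(\deg(g_{1j} - c g_{2j}) = \deg(c - g_{1j} / g_{2j}) \geq 0\).
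\end{proof}

\begin{lemma} \label{turns}
If \(R\) has a gap, then there are vertices \(q_1, q_2, \ldots \in A\) with pairwise distinct labels and elements \(u_i \in \St(\Phi, R)\) with the following properties. The element \(u_i\) fixes \(q_i\). If \(i - j\) and \(i - k\) are odd, then \([q_j, q_i] \cup u_i [q_i, q_k]\) is a geodesic in \(X\) with the only corner \(q_i\).
\end{lemma}
\begin{proof}
Let \(c = b / s\) be a gap of degree \(n\), where \(b, s \in R\). Choose non-zero \(r_i \in s^3 R\) of degrees \(n < m_1 < m_2 < \ldots\) with sufficiently large \(m_1\). Let \(p_i \in Q\) be given by \(\alpha(p_i) = m_i\), \(\beta(p_i) = n\), and put \(q_i = (-1)^i p_i\). The labels \(|p_i|\) strictly increase since the sector \(Q\) is acute. We construct \(u_i\) for even \(i\). For odd \(i\) the construction is the same with the base \((-\alpha, -\beta)\).

Let \(p = p_i\), \(y = x_\beta(c)\), and \(z = x_\alpha(r_i)\). By the commutator formula
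\[
    u = y z y^{-1} = \prod_{k \geq 1,\, 0 \leq l \leq 3} x_{k \alpha + l \beta}(N_{kl}\, r_i^k c^l)
\]
for some integers \(N_{kl}\), where the product is taken over the roots of this form in a suitable order. All parameters \(N_{kl}\, r_i^k c^l\) lie in \(R\) and have degrees at most \((k \alpha + l \beta)(p)\). Therefore the same product defines an element \(u_i \in \St(\Phi, R)\) fixing \(p \in X\). We identify the links of \(p\) in \(X\) and \(\Omega\), then \(u_i\) acts on this link as \(u\).

Let \(e_\alpha\) and \(e_\beta\) be the ends of \(C\) lying on the lines \(\alpha = m_i\) and \(\beta = n\) respectively. The element \(y\) fixes \(e_\beta\) and moves \(C\), while \(z\) fixes \(e_\alpha\) and moves \(C\). Hence the edges
\[
    C, \quad y C, \quad y z C, \quad u C
\]
form a path without backtracking in the link of \(p\) in \(\mathcal B\), with the vertices \(e_\alpha\), \(e_\beta\), \(y e_\alpha\), \(u e_\beta\), \(u e_\alpha\). This path is embedded since its length is less than \(2 \pi\).

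For odd \(j\) the vector \(q_j - p\) has the coordinates \((-m_i - m_j, -2n)\) with respect to \((\alpha, \beta)\). Its direction \(\xi_j\) lies in \(C\), and it is within \(\pi / 12\) of \(e_\beta\) for all \(i\), \(j\) if \(m_1\) is large. So for odd \(j\), \(k\) our path contains an arc from \(\xi_j\) to \(u \xi_k\) of length at most \(\pi / 12 + 2 \pi / 3 + \pi / 12 = 5 \pi / 6\), and this arc passes through \(y C\) exactly once. By lemma \ref{missing} any path from \(\xi_j\) to \(u \xi_k\) in the link of \(p\) in \(\Omega\) avoids the interior of \(y C\). The union of the two paths contains a cycle, so the second path has length at least \(2 \pi - 5 \pi / 6 = 7 \pi / 6\). Thus the concatenation is a geodesic with the corner \(q_i\). There are no other corners by lemma \ref{action}.
\end{proof}

\section{Eisenstein cocycles}

In this section \(F \subseteq \mathbb C\) is an imaginary quadratic field of class number \(h > 1\) with the ring of integers \(\mathcal O\), so \(\mathcal O^* = \{\pm 1\}\). Let \(\Gamma = \SL(3, \mathcal O)\) and \(V\) be the space of complex rows of length \(3\) with the action \(g \cdot \eta = \eta g^{-1}\) of \(\SL(3, \mathbb C)\). We construct classes in \(\Coh^2(\Gamma, V)\) as Mellin transforms of theta series, following the approach of \cite{bcg}. We give all details since we need the periods of these classes at the cusps.

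The group \(\SL(3, \mathbb C)\) acts on the convex cone \(\mathcal H\) of positive definite Hermitian \(3 \times 3\) matrices by \(g \cdot H = (g^*)^{-1} H g^{-1}\). For a column \(x \in \mathbb C^3\) the \(V\)-valued form \(e^{-\eta x}\, \eta\, d\eta_1 \wedge d\eta_2 \wedge d\eta_3\) on \(V\) is holomorphic of the top degree, hence closed. Its pullback \(\theta_x\) under \(\mathcal H \to V,\, H \mapsto x^* H\) is a closed form with the value
\[
    \theta_x(H; H_0, H_1, H_2) = e^{-x^* H x} \det(x^* H_0, x^* H_1, x^* H_2)\, x^* H
\]
on tangent vectors \(H_0\), \(H_1\), \(H_2\) at \(H\). Here the arguments of the determinant are its rows. This expression is equivariant under the simultaneous action of \(\SL(3, \mathbb C)\) on \(x\), \(H\), and \(H_i\). For a fractional ideal \(\mathfrak a\) define a \(V\)-valued \(2\)-form on \(\mathcal H\) by
\[
    \mathcal E_{\mathfrak a}(H; H_1, H_2)
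    = \int_0^\infty t^3 \sum_{x \in \mathfrak a^{\oplus 3}} e^{-t x^* H x} \det(x^* H, x^* H_1, x^* H_2)\, x^* H\, dt.
\]
It is the integral of \(\sum_x \theta_x\) along the rays \(t \mapsto tH\).

The coefficient of the exponential is a homogeneous polynomial of degree \(4\) in \(\overline x\) alone, so it is harmonic for every Hermitian metric and vanishes at \(0\). Thus the series decays exponentially as \(t \to \infty\). The Fourier transform of such a polynomial times a Gaussian has the same form, so by Poisson summation the series is \(O(e^{-\varepsilon / t})\) as \(t \to 0\) for some \(\varepsilon > 0\). These estimates are locally uniform in \(H\) and also hold for the derivatives. Consequently, \(\mathcal E_{\mathfrak a}\) is smooth, \(\Gamma\)-equivariant, and closed by the Stokes formula. Its integrals over the affine triangles with vertices in a \(\Gamma\)-orbit give a class \([\mathcal E_{\mathfrak a}] \in \Coh^2(\Gamma, V)\).

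For a fractional ideal \(\mathfrak d\) let \(G_4(\mathfrak d) = \sum_{0 \neq x \in \mathfrak d} x^{-4}\). This series converges absolutely.

\begin{lemma} \label{periods}
For every fractional ideal \(\mathfrak b\) there is a linear form on \(\Coh^2(\Gamma, V)\) taking the value \(G_4(\mathfrak{ab})\) at \([\mathcal E_{\mathfrak a}]\) for all \(\mathfrak a\).
\end{lemma}
\begin{proof}
By the Steinitz theorem some element of \(\SL(3, F)\) maps \(\mathcal O^{\oplus 3}\) onto \(\Lambda = \mathfrak b \oplus \mathfrak b^{-1} \oplus \mathcal O\). After this change of coordinates \(\Gamma = \SL(\Lambda)\) and the sum defining \(\mathcal E_{\mathfrak a}\) runs over \(\mathfrak a \Lambda\). For a row \(z \in \mathbb C^2\) put
\[
    n(z) = \begin{pmatrix} 1 & z \\ 0 & I_2 \end{pmatrix},
    \quad H(z) = n(z)^*\, n(z).
\]
If \(v\) lies in the lattice \(Z = \mathfrak b^2 \oplus \mathfrak b\), then \(n(v) \in \Gamma\), \(n(v) \cdot H(z) = H(z - v)\), and \(n(v)\) preserves the first coordinate on \(V\). So the first coordinate of \(\mathcal E_{\mathfrak a}\) pulls back to a closed \(2\)-form \(\omega\) on \(\mathbb C^2 / Z\). Fix \(v_1, v_2 \in Z\) linearly independent over \(\mathbb C\). The number
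\[
    P = \int_0^1 \int_0^1 \omega_{z + s_1 v_1 + s_2 v_2}(v_1, v_2)\, ds_1\, ds_2
\]
is obtained by restricting \([\mathcal E_{\mathfrak a}]\) to \(\langle n(v_1), n(v_2) \rangle \cong \mathbb Z^2\), taking the first coordinate, and evaluating at the fundamental class. In particular, \(P\) is independent of \(z\) and equals the mean value of \(\omega_z(v_1, v_2)\) over \(\mathbb C^2 / Z\).

Write \(x \in \mathfrak a \Lambda\) as a pair \((x_1, x')\) with \(x_1 \in \mathfrak{ab}\) and let \(w = x_1 + z x'\). Then \(x^* H(z) = (\overline w, x'^*)\, n(z)\) and the derivative of this row in the direction \(v\) is \((\overline{v x'}, \overline w v)\, n(z)\). Hence
\[
    \omega_z(v_1, v_2) = \int_0^\infty t^3 \sum_{x \in \mathfrak a \Lambda} e^{-t (|w|^2 + |x'|^2)}\, \overline w\,
    \det \begin{pmatrix} \overline w & x'^* \\ \overline{v_1 x'} & \overline w v_1 \\ \overline{v_2 x'} & \overline w v_2 \end{pmatrix} dt.
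\]
By the uniform estimates above we may average over \(z\) before integrating over \(t\). If \(x' \neq 0\), then \(z \mapsto z x'\) is a surjective homomorphism \(\mathbb C^2 / Z \to \mathbb C / \mathfrak{ab}\). So the mean value of the sum over \(x_1\) is proportional to the integral of its term over all \(w \in \mathbb C\). This term is \(e^{-t |w|^2}\) times a polynomial in \(\overline w\) without the constant term, and the integral vanishes. The terms with \(x' = 0\) give
\[
    P = \det(v_1, v_2) \int_0^\infty t^3 \sum_{x_1 \in \mathfrak{ab}} \overline{x_1}^{\,4} e^{-t |x_1|^2}\, dt
    = 6 \det(v_1, v_2)\, G_4(\mathfrak{ab}). \qedhere
\]
\end{proof}

\begin{lemma} \label{cohomology}
\(\dim_{\mathbb C} \Coh^2(\Gamma, V) \geq h\).
\end{lemma}
\begin{proof}
Let \(\mathfrak a_1, \ldots, \mathfrak a_h\) represent the ideal classes and \(\sum_i \lambda_i [\mathcal E_{\mathfrak a_i}] = 0\). By lemma \ref{periods} we have \(\sum_i \lambda_i G_4(\mathfrak a_i \mathfrak b) = 0\) for all \(\mathfrak b\). If \(\mu\) is the M\"obius function on the non-zero ideals of \(\mathcal O\), then
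\[
    \sum_{\mathfrak c} \mu(\mathfrak c)\, G_4(\mathfrak{dc}) = \sum_{x \mathcal O = \mathfrak d} x^{-4},
\]
where the double series on the left is dominated by a constant multiple of \(\zeta_F(2)^2\). The right hand side is \(2\) for \(\mathfrak d = \mathcal O\) and \(0\) for non-principal \(\mathfrak d\). Summing our relations for \(\mathfrak b = \mathfrak a_j^{-1} \mathfrak c\) with the coefficients \(\mu(\mathfrak c)\), we obtain \(2 \lambda_j = 0\).
\end{proof}

\section{Steinberg groups of rank two}

\begin{theorem} \label{general}
Let \(R\) be a domain with a degree function having a gap and \(\Phi\) be one of \(\mathsf A_2\), \(\mathsf B_2\), \(\mathsf G_2\). Then the space of homogeneous quasimorphisms on \(\St(\Phi, R)\) vanishing on all conjugates of root elements is infinite-dimensional. In particular, \(\St(\Phi, R)\) is not boundedly generated by root elements, or even by their conjugates. Moreover, \(\K_2(\Phi, R)\) is not central in \(\St(\Phi, R)\).
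\end{theorem}
\begin{proof}
Take \(q_i\) and \(u_i\) from lemma \ref{turns}, let \(\rho_i = \rho(q_i)\) and \(g = u_1 u_2 u_3 u_4\). The segments
\[
    [q_4, q_1], \quad u_1 [q_1, q_2], \quad u_1 u_2 [q_2, q_3], \quad u_1 u_2 u_3 [q_3, q_4]
\]
form a path from \(q_4\) to \(g q_4\). Its translates by the powers of \(g\) form a geodesic line \(\ell\), since every junction is a translate of a corner from lemma \ref{turns}. The line \(\ell\) is an axis of \(g\), and the labels of its corners repeat the pattern \(\rho_1, \rho_2, \rho_3, \rho_4\). Thus \(f_{\rho_1 \rho_2}(q_4, g^k q_4) = k\) for \(k \geq 1\).

The same argument applies to \(g_j = u_{4j + 1} u_{4j + 2} u_{4j + 3} u_{4j + 4}\) for every \(j \geq 0\). So the quasimorphisms from lemma \ref{counting} satisfy
\[
    \varphi_{\rho_{4i + 1}\, \rho_{4i + 2}}(g_j) = \delta_{ij}
\]
and are linearly independent. They vanish on conjugates of root elements since these have fixed points. A non-zero homogeneous quasimorphism is unbounded, but it is bounded on products of a bounded number of its zeros. This proves the first two claims.

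Next we show that \(\K_2(\Phi, R)\) acts non-trivially on \(X\). Every root element \(x\) fixes some \(a \in A\), so
\[
    \nu(q_4, x q_4) \leq \nu(q_4, a) + \nu(x a, x q_4) + 8 = 8
\]
by lemmas \ref{tripod} and \ref{action}. Hence \(\nu(q_4, s q_4) \leq 16 L\) for any product \(s\) of \(L\) root elements. Now consider \(h_k = g^k u_4 g^{-k}\) for \(k \geq 1\). With \(f = g^k u_4^{-1}\), the geodesic \([q_4, g^k q_4]\) ends with the segment \(f [q_3, q_4]\) and its image under \(h_k\) ends with \(f u_4 [q_3, q_4]\). By lemma \ref{turns} the union of these two geodesics is \([q_4, h_k q_4]\), so
\[
    \nu(q_4, h_k q_4) = 8k - 1.
\]
On the other hand, the images of \(h_k\) in \(\El(\Phi, R)\) are products of a bounded number of root elements, by the generic element argument of \cite{stepanov}. Namely, the elementary subgroup is normal in the Chevalley group over any commutative ring \cite{taddei}. Apply this over \(\mathbb Z[G][t]\) to the conjugate of \(x_\gamma(t)\) by the universal point of \(G\) and specialize the resulting factorization. If \(\K_2(\Phi, R)\) acted trivially on \(X\), then \(\nu(q_4, h_k q_4)\) would be bounded, a contradiction.

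It remains to check that any central element \(z \in \K_2(\Phi, R)\) acts trivially. The lines \(\ell\) and \(z \ell\) are both axes of \(g\), so they bound a flat strip \cite[II.6.8, II.2.13]{bridson-haefliger}. Since \(\ell\) has corners, \(z \ell = \ell\). In the same way \(z\) preserves the analogous axis \(\ell'\) of \(u_1 u_2 u_5 u_4\). The convex set \(\ell \cap \ell'\) contains \([q_4, q_1]\). It contains no ray, because \(\ell'\) has no corners with the label \(\rho_3\). So \(\ell \cap \ell'\) is a segment and \(z\) fixes its midpoint. A deck transformation with a fixed point is trivial.
\end{proof}

For instance, theorem \ref{general} applies to \(\mathbb Z[t]\) and to \(k[x, y]\) for any field \(k\). For such polynomial rings compare the last assertion with \cite{wendt}.

We turn to rings of arithmetic type. Recall that a group is \textit{SQ-universal} if every countable group embeds into one of its quotients. We use the following facts.
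\begin{itemize}
    \item Suppose that a group acts properly on a proper \(\mathrm{CAT}(0)\) space and contains a hyperbolic isometry whose axis does not bound a flat half-plane. Then it is virtually cyclic or acylindrically hyperbolic \cite{sisto}, \cite[\S 8]{osin}.

    \item An acylindrically hyperbolic group is SQ-universal and contains a non-abelian free subgroup. Its infinite normal subgroups are also acylindrically hyperbolic \cite{dgo, osin}.
\end{itemize}

\begin{theorem} \label{one-place}
Let \(F\) be a global function field with the constant field \(\mathbb F_q\) and \(R \subseteq F\) be the ring of functions regular outside a single place. Suppose that \(R\) is not a polynomial ring over \(\mathbb F_q\) and \(\Phi\) is one of \(\mathsf A_2\), \(\mathsf B_2\), \(\mathsf G_2\). Then all conclusions of theorem \ref{general} hold. In addition, \(\St(\Phi, R)\) has an acylindrically hyperbolic quotient, so it is SQ-universal, and \(\K_2(\Phi, R)\) contains a non-abelian free group.
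\end{theorem}
\begin{proof}
Let \(v\) be the valuation at the given place. By the product formula \(-v\) is a degree function on \(R\) with \(R_0 = \mathbb F_q\). It has a gap by lemma \ref{gaps}, so theorem \ref{general} applies.

The residue field of \(v\) is finite, so \(\mathcal B\) and \(X\) are locally finite. There are only finitely many elements of \(R\) of bounded degree. By lemma \ref{entries} applied to both fundamental modules, the stabilizers of points of \(\Omega\) in \(\El(\Phi, R)\) are finite. Since deck transformations act freely, the image \(H\) of \(\St(\Phi, R)\) in the isometry group of \(X\) also has finite stabilizers, i.e. it acts properly. The axis \(\ell\) from the previous proof does not bound a flat half-plane. The group \(H\) is not virtually cyclic since it has infinitely many linearly independent homogeneous quasimorphisms. Hence \(H\) is acylindrically hyperbolic.

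We have seen that the image of \(\K_2(\Phi, R)\) in \(H\) is non-trivial. It acts freely on a complete \(\mathrm{CAT}(0)\) space, so it is infinite. Being normal, it contains a non-abelian free group, and this group lifts to \(\K_2(\Phi, R)\).
\end{proof}

\begin{theorem} \label{criterion}
For a Dedekind ring \(R\) of arithmetic type and of positive characteristic the following are equivalent:
\begin{enumerate}
    \item \(\St(\mathsf A_2, R)\) is boundedly elementarily generated;
    \item \(\K_2(\mathsf A_2, R)\) is central in \(\St(\mathsf A_2, R)\);
    \item \(\K_2(\mathsf A_2, R)\) is finite;
    \item \(\K_2(\mathsf A_2, R) \to \K_2(R)\) is injective;
    \item \(R^*\) is infinite or \(R \cong \mathbb F_q[t]\) for some \(q\).
\end{enumerate}
\end{theorem}
\begin{proof}
The implication \((5) \Rightarrow (1)\) is \cite[theorems B and C]{klpv}. If \(R^*\) is infinite, then \((4)\) holds by \cite[theorem 1]{vdk-stability}. It also holds for \(\mathbb F_q[t]\), since \(\K_2(\mathsf A_2, \mathbb F_q[t]) = \K_2(\mathsf A_2, \mathbb F_q)\) is trivial \cite{rehmann, steinberg}. Condition \((4)\) implies \((2)\) and \((3)\), because \(\K_2(R)\) is central in the stable Steinberg group and is finite by a theorem of Bass and Tate, see \cite[\S 4]{klpv}.

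Conversely, suppose that \((5)\) fails. By the Dirichlet unit theorem \(R\) is defined by a single place. Then \((1)\), \((2)\), and \((3)\) fail by theorem \ref{one-place}.
\end{proof}

In characteristic \(0\) the rings of arithmetic type with finitely many units are \(\mathbb Z\) and the rings of imaginary quadratic integers. The class numbers of imaginary quadratic fields tend to infinity \cite{heilbronn}, so the next theorem covers all but finitely many of them.

\begin{theorem} \label{quadratic}
Let \(\mathcal O\) be the ring of integers of an imaginary quadratic field of class number \(h > 162\). Then \(\K_2(\mathsf A_2, \mathcal O)\) has infinite abelianization and is not central in \(\St(\mathsf A_2, \mathcal O)\). In particular, \(\K_2(\mathsf A_2, \mathcal O) \to \K_2(\mathcal O)\) is not injective.
\end{theorem}
\begin{proof}
Write \(\mathcal O = \mathbb Z \oplus \mathbb Z \tau\), \(S = \St(\mathsf A_2, \mathcal O)\), and \(K = \K_2(\mathsf A_2, \mathcal O)\). The group \(S\) has \(12\) generators \(x_\gamma(1)\), \(x_\gamma(\tau)\). Among their \(66\) unordered pairs there are \(54\) with non-opposite roots. The commutator relations for these \(54\) pairs form a presentation of \(S\). Indeed, in the group so presented \(x_\gamma(k + l \tau) = x_\gamma(1)^k\, x_\gamma(\tau)^l\) is additive, and root subgroups at the angle \(\pi / 3\) commute. If \(\gamma + \delta\) is a root, then the subgroup \(x_{\gamma + \delta}(\mathcal O)\) centralizes \(x_\gamma(\mathcal O)\) and \(x_\delta(\mathcal O)\), so the commutator formula for \(\gamma\), \(\delta\) extends from the generators by biadditivity. It follows that \(\Coh^2(S, V)\) is a subquotient of \(V^{54}\) and has dimension at most \(162\).

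We have \(S / K = \Gamma = \SL(3, \mathcal O)\) by \cite{bms}. The inflation-restriction sequence
\[
    \Hom_\Gamma(K^{\mathrm{ab}}, V) \to \Coh^2(\Gamma, V) \to \Coh^2(S, V)
\]
is exact, so \(\dim_{\mathbb C} \Hom_\Gamma(K^{\mathrm{ab}}, V) \geq h - 162 > 0\) by lemma \ref{cohomology}. A non-zero equivariant homomorphism \(K \to V\) has infinite image. It vanishes on the elements central in \(S\), because \(V\) has no non-zero invariant vectors. So \(K\) is not central, and the non-trivial subgroup \([K, S] \leq K\) maps trivially to \(\K_2(\mathcal O)\).
\end{proof}

\end{document}
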